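\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Lv}{\mathcal L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\title{The largest multiply intersecting antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many subsets of an $n$-element set can be chosen so that none contains another and any $r$ of them share at least $t$ elements? Milner answered this for $r=2$, and the case $r\ge3$ goes back to a 1976 paper of Frankl. We determine the maximum and all extremal families for every $r\ge3$, every $t\ge1$ and all sufficiently large $n$. For $r\ge4$ the optimum is a level of a Frankl family, whereas for $r=3$ and one parity of $n$ it also contains an explicit bounded collection of very large sets. We solve the corresponding problem for families with no chain of $\ell+1$ sets as well, and for $r\ge8$ we find exactly those $t$ for which fixing $t$ elements is optimal for every $n$.
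\end{abstract}

\section{Introduction}

Call a family of subsets of $[n]$ \emph{$r$-wise $t$-intersecting} if any $r$ of its members, not necessarily distinct, have at least $t$ common elements. How large can an antichain with this property be? Denote the maximum by $s(n,r,t)$. Fixing $t$ elements and adding half of the others in all possible ways shows that
\begin{equation}\label{star}
s(n,r,t)\ge \binom{n-t}{\lfloor (n-t)/2\rfloor}.
\end{equation}
For $r=2$ one can usually do better: extending Sperner's theorem \cite{Sp}, Milner \cite{Mi} proved that $s(n,2,t)=\binom{n}{\lceil (n+t)/2\rceil}$.

The case $r\ge3$ was first considered by Frankl \cite{F76}. He showed that for $r=3$, $t=1$ and large $n$, the bound \eqref{star} is exact if $n$ is odd and too small by one if $n$ is even. Gronau \cite{Gr} treated $t=1$ and $r\ge4$, and Frankl and Tokushige \cite{FT} settled $r=3$, $t=2$ for large $n$. Tokushige \cite{T1,T2} obtained the answer for large $n$ in further cases with $r\ge4$ and $t<2^{r+1}$. As far as we know, for each $r\ge3$ only finitely many values of $t$ had been settled.

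When $t$ is large there are better constructions. For a set $M\subset[n]$ of size $t+ri$, the \emph{Frankl family}
$$
\B_i(M)=\{A\subset[n]: |M\setminus A|\le i\}
$$
is $r$-wise $t$-intersecting. It has $q_i2^n$ members, where $q_i=2^{-t-ri}\sum_{j\le i}\binom{t+ri}{j}$. For $r\ge3$ we have $q_i\to0$ as $i\to\infty$, so $q=\max_i q_i$ exists. We call $i$ \emph{optimal} if $q_i=q$. Given $i$ and $M$, put $m=n-t-ri$ and
$$
\Lv_h=\{A\in\B_i(M): |A|=t+(r-1)i+h\},\qquad
\E=\Big\{[n]\setminus D: D\in\binom{M}{i+1}\Big\}.
$$

\begin{theorem}\label{main}
Let $r\ge3$ and $t\ge1$, let $i$ be the largest optimal index, and let $m=n-t-ri$. If $n\ge n_0(r,t)$, then
$$
s(n,r,t)=\sum_{j=0}^{i}\binom{t+ri}{i-j}\binom{m}{\lceil m/2\rceil-j}+
\begin{cases}
\binom{t+3i}{i+1} & \text{if $r=3$ and $m$ is odd},\\
0&\text{otherwise}.
\end{cases}
$$
Up to a permutation of $[n]$, the only extremal family is $\Lv_{\lceil m/2\rceil}\cup\E$ in the first case and $\Lv_{\lceil m/2\rceil}$ in the second, except that $\Lv_{\lfloor m/2\rfloor}$ is also extremal when $r\ge4$ and $i=0$.
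\end{theorem}

Let us check that $\E$ may be added when $r=3$ and $m\ge3$ is odd. The members of $\Lv_{(m+1)/2}$ have complements of size $d=i+(m-1)/2\ge i+1$. Three sets from $\Lv_{(m+1)/2}\cup\E$, at least one of them in $\E$, therefore miss at most $i+1+2d=n-t$ elements altogether. A member of $\E$ misses $i+1$ elements of $M$, so it contains no member of $\B_i(M)$. Since $d\ge i+1$, the union is an antichain.

If $t\le 2^r-r-2$, then $i=0$ (see \eqref{opt} below). In this range \eqref{star} is thus exact for all $r\ge4$ and large $n$. The first case with $i>0$ is $r=3$, $t=4$, where for large even $n$ we get
$$
s(n,3,4)=7\binom{n-7}{n/2-3}+\binom{n-7}{n/2-4}+21 .
$$

A family is \emph{$\ell$-Sperner} if it has no chain of $\ell+1$ sets. For $t$-intersecting $\ell$-Sperner families, that is, for $r=2$, see \cite{BLP}. For $r\ge3$ the additional sets disappear as soon as $\ell\ge2$.

\begin{theorem}\label{chains}
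Let $r\ge3$, $t\ge1$ and $n\ge n_0(r,t)$. For every $\ell\ge2$, each largest $r$-wise $t$-intersecting $\ell$-Sperner family of subsets of $[n]$ is contained in some $\B_i(M)$ with $i$ optimal. Its size is the sum of the sizes of the $\ell$ largest levels of $\B_i(M)$.
\end{theorem}

With no restriction on chains, Erd\H{o}s and Frankl conjectured that a Frankl family is largest. This was proved recently by Ma \cite{Ma}, by Frankl, Wang, Yang and Zhang \cite{FWYZ}, and by Kupavskii and Shubin \cite{KS}. Ma also treated uniform families near the middle level, which together with the LYM inequality gives $s(n,r,t)=(q+o(1))\binom n{\lfloor n/2\rfloor}$. Our proofs of Theorems \ref{main} and \ref{chains} use the stability theorem of \cite{Ma}. That theorem does not apply directly: the upset generated by an extremal antichain has only about $q2^{n-1}$ members, and the antichain need not lie in a Frankl family.

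Some lower bound on $n$ is needed in general. For $n=t+r$, the sets of size $n-1$ form an $r$-wise $t$-intersecting antichain, which beats \eqref{star} if $t+r>\binom r{\lfloor r/2\rfloor}$. For $r\ge8$, this one example decides whether \eqref{star} is always exact.

\begin{theorem}\label{alln}
Let $r\ge8$ and $t\ge1$. Equality holds in \eqref{star} for every $n\ge t$ if and only if $t\le\binom r{\lfloor r/2\rfloor}-r$.
\end{theorem}

Theorems \ref{main} and \ref{chains} are proved together in Section \ref{sec_main}. Section \ref{sec_all} contains the proof of Theorem \ref{alln}, which is independent of them and of \cite{Ma}. We end with some open questions.

\section{The main result}\label{sec_main}

Fix $r\ge3$ and $t\ge1$. In this section $n$ is large, implied constants depend only on $r$ and $t$, and all estimates are uniform in $\ell$. We write $\mu_p$ for the distribution of a random subset of the relevant ground set that contains each element independently with probability $p$. Given $J\subset[n]$, the \emph{trace} of $A$ is $A\cap J$, and for $P\subset J$ we put $\F_P=\{A\setminus J: A\in\F,\ A\cap J=P\}$. The \emph{density} of a family in a level is the proportion of that level which it contains.

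We use four known results.
\begin{itemize}
\item[(A)] (Ma \cite[Theorems 1.1 and 1.5]{Ma}.) There is $\rho=\rho(r,t)>0$ such that, for large $n$, every $r$-wise $t$-intersecting family with more than $(q-\rho)2^n$ members lies in some $\B_i(M)$ with $i$ optimal.
\item[(B)] (Friedgut's junta theorem \cite{Fr}, with the Margulis--Russo formula.) For every $\eta>0$ there is $C$ with the following property. If $\V$ is an upset, $p\in[3/5,2/3]$ and $\frac{d}{dp}\mu_p(\V)\le10$, then $\mu_p(\V\triangle\V')\le\eta$ for some family $\V'$ depending on at most $C$ coordinates.
\item[(C)] (\cite[Theorem 2.38]{Gri}, applied to complements.) If $\V$ is an upset and $1-p'=(1-p)^\gamma$ with $\gamma\ge1$, then $1-\mu_{p'}(\V)\le(1-\mu_p(\V))^\gamma$.
\item[(D)] (Harper \cite{Ha}, Hsieh and Kleitman \cite{HK}; see \cite[Chapter 4]{En}.) Call a graded poset \emph{normal} if it has a random maximal chain which is uniformly distributed on each level. The product of two normal posets with log-concave level sizes is normal and has log-concave level sizes.
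\end{itemize}
The poset $\B_i(M)$ is the product of a truncated Boolean lattice and a Boolean lattice, so (D) applies to it. Let $\Sigma_\ell(\Q)$ denote the total size of the $\ell$ largest levels of $\Q$, or $|\Q|$ if there are fewer than $\ell$ levels.

\begin{lemma}\label{lym}
Let $\Q$ be a Boolean lattice or a Frankl family, and let $\G\subset\Q$ be $\ell$-Sperner. The densities of $\G$ in the levels of $\Q$ sum to at most $\ell$. If $\G$ lies in an upset $\V$ which has density $\delta$ among the $k$-sets of $\Q$, then at most $\delta\,\Sigma_\ell(\Q)$ members of $\G$ have size at most $k$.
\end{lemma}
\begin{proof}
The random chain meets $\G$ at most $\ell$ times, which gives the first statement. It can contain a member of $\G$ of size at most $k$ only if its $k$-set is in $\V$. So the densities of $\G$ in the levels up to $k$ are at most $\delta$ each, and their sum is at most $\ell\delta$. This gives the second statement.
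\end{proof}

Next we compare the levels. We say that one number is \emph{clearly larger} than another if it exceeds it by $\Omega(n^{-3/2}2^n)$.

\begin{lemma}\label{levels}
Let $i$ be optimal, and put $b_h=|\Lv_h|$.
\begin{itemize}
\item[(i)] If $m$ is even, then $b_{m/2}$ is clearly larger than every other $b_h$.
\item[(ii)] If $m$ is odd, then $b_{(m+1)/2}$ and $b_{(m-1)/2}$ are clearly larger than every other $b_h$. They are equal if $i=0$, and otherwise the first is clearly larger than the second.
\item[(iii)] If $i'<i$ is also optimal, then $b_{\lceil m/2\rceil}$ is clearly larger than the size of every level of a Frankl family of index $i'$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $T=t+ri$ and suppose first that $i\ge1$. Exactly $\binom{T-r}{i}$ traces on $[T]$ belong to $\B_i([T])$ but not to $\B_{i-1}([T-r])$. Conversely, a trace missing $i-1$ of the first $T-r$ elements and at least two of the last $r$ belongs only to the second family. Hence $q_i\ge q_{i-1}$ gives $\binom{T-r}{i}\ge(2^r-r-1)\binom{T-r}{i-1}$, that is,
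\begin{equation}\label{opt}
t+(r-1)(i-1)\ge(2^r-r-1)\,i.
\end{equation}
In particular $t\ge2^r-r-1\ge4$ and $T-i+1>4i$.

For any optimal $i$, let $Z$ take the value $j\in\{0,\dots,i\}$ with probability proportional to $\binom T{i-j}$. By the above, $\Pr(Z=j+1)\le\Pr(Z=j)/4$, so $\Pr(Z\ge j)\le4^{-j}$. It follows that $\theta=\mathbb EZ\le1/3$ and $\mathbb EZ(Z-1)\le2/9$. Also $\theta=0$ if and only if $i=0$.

For bounded $y$ with $m/2+y$ an integer, Stirling's formula gives
$$
\binom m{m/2+y}=2^m\sqrt{\frac2{\pi m}}\left(1-\frac{1/4+2y^2}{m}+O(m^{-2})\right).
$$
Since $b_h=q2^T\,\mathbb E\binom m{h-Z}$ and $m=n-T$, we obtain
$$
b_{m/2+y}=q2^n\sqrt{\frac2{\pi n}}\left(1+\frac{T/2-1/4-2\,\mathbb E(Z-y)^2}{n}+O(n^{-2})\right).
$$
Here $\mathbb E(Z-y)^2=\operatorname{Var}Z+(y-\theta)^2$. This proves (i) and (ii) among the levels with $|y|\le3/2$, and log-concavity takes care of the others.

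For $y\in\{0,1/2\}$ we have $0\le 2\,\mathbb E(Z-y)^2\le10/9$. Passing from $i'$ to $i$ increases $T/2$ by at least $3/2$, and (iii) follows.
\end{proof}

The following observation depends on the assumption $r\ge3$.

\begin{lemma}\label{three}
Let $\U$ be $r$-wise $t$-intersecting, and let $P_1,\dots,P_r\subset J$ have fewer than $t$ common elements. If $\U_{P_j}\ne\emptyset$ for all $j\ge4$, then
$$
\mu_{2/3}(\U_{P_1})+\mu_{2/3}(\U_{P_2})+\mu_{2/3}(\U_{P_3})\le2 .
$$
\end{lemma}
\begin{proof}
Put each element of $[n]\setminus J$ independently into a uniformly chosen one of three parts, and let $Y_1,Y_2,Y_3$ be the complements of the parts in $[n]\setminus J$. Each $Y_j$ has distribution $\mu_{2/3}$, and $Y_1\cap Y_2\cap Y_3=\emptyset$. So the three events $Y_j\in\U_{P_j}$ cannot occur together.
\end{proof}

To apply (A) we first approximate by a family that depends on few coordinates. This is an instance of the junta method; compare \cite{DF,Li}.

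\begin{lemma}\label{junta}
For every $0<\varepsilon<1$ there is $C(\varepsilon)$ such that the following holds. If $\U\subset2^{[n]}$ is an $r$-wise $t$-intersecting upset and $p\in[1/2,3/5]$, then $\mu_p(\U\setminus\J)\le\varepsilon$ for some $r$-wise $t$-intersecting family $\J$ depending on at most $C(\varepsilon)$ coordinates.
\end{lemma}
\begin{proof}
Consider first any upset $\V$ with $\mu_{2/3}(\V)\le2/3$. By the mean value theorem, the hypothesis of (B) holds at some $p'\in[3/5,2/3]$. Take $\eta=\varepsilon/16$, and let the resulting family $\V'$ depend on a set $S$ of size at most $C_0=C_0(\varepsilon)$. As $\mu_{p'}(\V')<3/4$, there is a trace on $S$ conditional on which $\V$ has $\mu_{p'}$-measure at most $\varepsilon/4$. By monotonicity,
\begin{equation}\label{drop}
\mu_p(A\in\V\mid A\cap S=\emptyset)\le\varepsilon/4 .
\end{equation}

Given $J\subset[n]$, call $P\subset J$ \emph{thin} if $\mu_{2/3}(\U_P)\le2/3$, and let $\J$ consist of all sets whose trace is not thin. By Lemma \ref{three}, $\J$ is $r$-wise $t$-intersecting. Suppose that $\mu_p(\U\setminus\J)>\varepsilon$. Then the thin traces with $\mu_p(\U_P)\ge\varepsilon/2$ have total measure at least $\varepsilon/2$. For each of them, add to $J$ a set $S$ satisfying \eqref{drop} for $\V=\U_P$.

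This adds at most $2^{|J|}C_0$ elements. The quantity $\mathbb E_{P\sim\mu_p}[\mu_p(\U_P)^2]$ increases by the expected conditional variance of the new conditional measures, which by \eqref{drop} is at least $(\varepsilon/2)(2/5)^{C_0}(\varepsilon/4)^2$. The quantity lies in $[0,1]$, so if we start from $J=\emptyset$, the process stops after a bounded number of steps.
\end{proof}

We now show that an extremal family is very close to a Frankl family. Biased measures were applied to this problem by Frankl and Tokushige \cite{FT}, and the use of (C) to improve an approximation is modelled on the work of Ellis, Keller and Lifshitz \cite{EKL}.

Call $P\subset M$ \emph{good} if $|M\setminus P|\le i$, and \emph{bad} otherwise. For every bad $P$ we can choose $P_2,\dots,P_r\subset M$, each missing exactly $i$ elements of $M$, so that
\begin{equation}\label{partners}
|P\cap P_2\cap\dots\cap P_r|=\max\{0,|P|-(r-1)i\}\le t-1 .
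\end{equation}

\begin{lemma}\label{close}
If $\F$ is a largest $r$-wise $t$-intersecting $\ell$-Sperner family, where $\ell\ge1$, then $|\F\setminus\B_i(M)|=O(n^{-10}2^n)$ for some optimal $i$ and some $M$.
\end{lemma}
\begin{proof}
Let $\U$ be the upset generated by $\F$. It is also $r$-wise $t$-intersecting. Put
$$
p=\tfrac12+n^{-1/3},\qquad k=\big\lfloor\tfrac12(n+n^{2/3})\big\rfloor,\qquad \xi=n^{-10},\qquad N=\Sigma_\ell(2^{[n]})\ge\frac{2^n}{n+1}.
$$
By Chernoff's inequality, at most $\xi N$ sets have size above $k$. The densities of an upset in the levels of a Boolean lattice are nondecreasing. So, again by Chernoff's inequality, if an upset $\V$ on $n-O(1)$ points has density $\delta$ in some level $k'\le k$, then
\begin{equation}\label{transfer}
\mu_p(\V)\ge\delta-\xi .
\end{equation}

An optimal Frankl family $\B$ has density $q+o(1)$ in each level of $2^{[n]}$ within $n^{2/3}$ of the middle, and the other levels contain $o(N)$ sets. By the maximality of $\F$,
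\begin{equation}\label{lower}
|\F|\ge\Sigma_\ell(\B)\ge(q-o(1))N .
\end{equation}
Lemma \ref{lym} and \eqref{transfer} now give $\mu_p(\U)\ge q-o(1)$.

Apply Lemma \ref{junta} with a sufficiently small constant $\varepsilon=\varepsilon(r,t)<\rho$; the implied constants below do not depend on this choice. Since $\J$ depends on boundedly many coordinates and $p\to1/2$, we have $\mu_{1/2}(\J)\ge q-\varepsilon-o(1)$. By (A), $\J$ lies in some $\B=\B_i(M)$ with $i$ optimal. Thus $\mu_p(\U\setminus\B)\le\varepsilon$.

From now on we take traces on $M$. Put
$$
\alpha=\max_{P\text{ bad}}\mu_p(\U_P)=O(\varepsilon).
$$
For each bad $P$, apply Lemma \ref{lym} and \eqref{transfer} to $\F_P\subset\U_P$ at the level $k-|P|$. They show that at most $(\alpha+\xi)N$ members of $\F$ have trace $P$ and size at most $k$. Hence
\begin{equation}\label{outside}
|\F\setminus\B|=O(\alpha+\xi)N .
\end{equation}

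By \eqref{lower} and \eqref{outside}, at least $(1-O(\alpha+\xi))\Sigma_\ell(\B)$ members of $\F\cap\B$ have size at most $k$. Applying Lemma \ref{lym} inside $\B$, we see that $\U$ misses only a proportion $O(\alpha+\xi)$ of the $k$-sets of $\B$. Each good trace accounts for a proportion $\Omega(1)$ of these sets. So \eqref{transfer} gives $1-\mu_p(\U_P)=O(\alpha+\xi)$ for every good $P$. In particular these families $\U_P$ are nonempty. As $(1-p)^{3/2}>1/3$, it follows from (C) that
$$
1-\mu_{2/3}(\U_P)=O\big((\alpha+\xi)^{3/2}\big)\qquad\text{for every good }P.
$$

For a bad $P$, Lemma \ref{three} and \eqref{partners} then yield
$$
\mu_p(\U_P)\le\mu_{2/3}(\U_P)=O\big((\alpha+\xi)^{3/2}\big).
$$
Since $\alpha=O(\varepsilon)$ and $\varepsilon$ is small, this implies $\alpha\le(\alpha+\xi)/2$. So $\alpha\le\xi$, and \eqref{outside} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{chains}]
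Let $\F$ be a largest $r$-wise $t$-intersecting $\ell$-Sperner family, and take $\B=\B_i(M)$ from Lemma \ref{close}. Put $X=[n]\setminus M$ and $\G=\F\cap\B$, and let $g_h$ be the density of $\G$ in $\Lv_h$. Let $\lambda$ be the $(\ell+1)$-st largest of the numbers $b_h$, or $0$ if $\B$ has at most $\ell$ levels. Since $\sum_h g_h\le\ell$ and $|\F|\ge\Sigma_\ell(\B)$,
\begin{equation}\label{deficit}
\sum_{h:\,b_h>\lambda}(b_h-\lambda)(1-g_h)\le\Sigma_\ell(\B)-|\G|\le|\F\setminus\B|=O(n^{-10}2^n).
\end{equation}

We claim that $g_h=1-o(1)$ for some $h\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$, and that we can take $h=\lfloor m/2\rfloor$ if $\ell\ge2$. This follows from \eqref{deficit} and Lemma \ref{levels}, except when $\ell=1$, $i=0$ and $m$ is odd.

In that case write $g_\pm=g_{(m\pm1)/2}$, let $b$ be the common size of the two middle levels of $2^X$, and let $b'$ be the next largest level size. Then $b-|\G|\ge(b-b')(1-g_--g_+)$, so $1-g_--g_+=O(n^{-8})$. Consider the inclusion graph between these two levels. No edge has both ends in the antichain $\F_M$, so a uniformly random edge has neither end in it with probability $1-g_--g_+$. Choose a uniformly random set from each level, independently, and join the two by a uniformly random shortest path. This path has odd length at most $m$, and given its length, each of its edges is uniformly distributed by symmetry. If both ends of the path are in $\F_M$, then by parity one of its edges has neither end in $\F_M$. Therefore
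$$
g_-g_+\le m(1-g_--g_+)=o(1),
$$
and the claim follows.

Fix $h$ as in the claim. For every trace $P'$ missing exactly $i$ elements of $M$, the family $\F_{P'}$ contains a proportion $1-o(1)$ of the $h$-subsets of $X$. Suppose that $A\in\F\setminus\B$. Let $P=A\cap M$, and choose $P_2,\dots,P_r$ as in \eqref{partners}. There are three cases.

If $h=\lfloor m/2\rfloor$, take a uniformly random pair of disjoint $h$-sets $Y_2,Y_3\subset X$. With probability $1-o(1)$ both $P_2\cup Y_2$ and $P_3\cup Y_3$ are in $\F$. Together with $A$ and arbitrary members with traces $P_4,\dots,P_r$, they have fewer than $t$ common elements, a contradiction.

If $h=(m+1)/2$ and $r\ge4$, we get the same contradiction from a uniformly random triple of $h$-sets $Y_2,Y_3,Y_4\subset X$ with empty intersection.

Finally, let $h=(m+1)/2$ and $r=3$. Fix $v\in X$ and take a uniformly random pair of $h$-sets with $Y_2\cap Y_3=\{v\}$. Each is uniform among the $h$-sets containing $v$, and these form more than half of all $h$-sets. So we may assume that $P_2\cup Y_2$ and $P_3\cup Y_3$ are in $\F$. Their intersection with $A$ has at least $t$ elements, which forces $v\in A$ and $\max\{0,|P|-2i\}=t-1$. As $v$ was arbitrary, $X\subset A$. If $t\ge2$, we also get $|M\setminus P|=i+1$. The same holds for $t=1$, because then $i=0$ by \eqref{opt} and $P=\emptyset$. Thus $A\in\E$.

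We have shown that $\F\subset\B$, except possibly when $\ell=1$, $r=3$, $m$ is odd and $g_{(m+1)/2}=1-o(1)$, and that in this case $\F\subset\B\cup\E$. Together with \eqref{deficit}, this proves Theorem \ref{chains}.

For $\ell=1$ we get $|\F|\le b_{\lceil m/2\rceil}+O(1)$, so $i$ is the largest optimal index by Lemma \ref{levels}(iii). Comparison with the constructions in the introduction gives $|\G|=b_{\lceil m/2\rceil}$, and also $\E\subset\F$ if $r=3$ and $m$ is odd. By \eqref{deficit}, or by the equality case of Sperner's theorem if $i=0$, the family $\G$ is a largest level of $\B$. When $\E\subset\F$, it is the level with $h=(m+1)/2$. This proves Theorem \ref{main}.
\end{proof}

\section{An exact result for all $n$}\label{sec_all}

Here we pass to complements and use Frankl's random walk method \cite{F87}. Write $W(x)=\binom x{\lfloor x/2\rfloor}$ for $x\ge0$ and $W(x)=0$ for $x<0$. A family is \emph{shifted} if it is closed under replacing an element of a member by a larger element not in that member. Put
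$$
a_{s,\tau}(i)=\frac{\tau}{\tau+si}\binom{\tau+si}{i}.
$$

\begin{lemma}\label{walk}
Let $s\ge2$ and $\tau\ge1$. Let $\D$ be a shifted downset on $[u+\tau]$ in which any $s$ members have union of size at most $u$, and let $\A\subset\D$ be an antichain. Then
$$
|\A|\le\sum_{i\ge0}a_{s,\tau}(i)W(u-si).
$$
The number of members of $\A$ meeting $[\tau]$ is at most the same sum over $i\ge1$.
\end{lemma}
\begin{proof}
Let $D\in\D$, and suppose that $s|D\cap[j]|>j-\tau$ for all $j\le u+\tau$. Take $s$ copies of $D$. We can greedily assign to each $j=\tau,\dots,u+\tau$ a new element of one of the copies which is at most $j$. Move these elements to their assigned positions and delete the others. This gives $s$ members of $\D$ with union of size $u+1$, a contradiction.

Hence the walk $j\mapsto j-s|D\cap[j]|$ reaches $\tau$. Its upward steps have size one, so it does so for the first time at $j=\tau+si$, where $i=|D\cap[j]|$. Moreover, $i=0$ exactly when $D$ avoids $[\tau]$. By the ballot theorem there are at most $a_{s,\tau}(i)$ possibilities for $D\cap[j]$. By Sperner's theorem, each occurs for at most $W(u-si)$ members of $\A$.
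\end{proof}

We need some elementary properties of $W$. First, $W(x)W(y)\le W(x+y)$, so $W(u-x)/W(u)\le1/W(x)$. Second,
$$
\frac{W(y+2)}{W(y)}=4-\frac{2}{\lceil y/2\rceil+1}
$$
is nondecreasing in $y\ge0$. Thus $W(u-x)/W(u)$ does not increase when $u\ge x$ is replaced by $u+2$. Third, $2^{-x}W(x)$ is nonincreasing, and by Wallis' inequalities it lies between $\sqrt{2/(\pi(x+2))}$ and $\sqrt{2/(\pi x)}$ for $x\ge1$.

\begin{proof}[Proof of Theorem \ref{alln}]
The condition on $t$ is necessary by the example in the introduction. Assume that $t\le W(r)-r$, and put $u=n-t$. Let $\A$ be an antichain in which any $r$ members have union of size at most $u$. We must show that $|\A|\le W(u)$.

If $|\bigcup\A|\le u$, this is Sperner's theorem. Otherwise we discard the unused points and assume that $\bigcup\A=[u+\tau]$, where $1\le\tau\le t$. Let $\D$ be the downset generated by $\A$. The usual shifts take downsets to downsets, preserve the level sizes and the bound on unions, and do not increase shadows \cite{F87}. A downset with levels $\D_k$ has $\sum_k(|\D_k|-|\partial\D_{k+1}|)$ maximal members, so this number does not decrease under shifting. We may therefore assume that $\D$ is shifted, that it contains all singletons, and that $\A$ is the family of its maximal members.

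We can extend any $j\le r$ members of $\D$ to $r$ members by adding singletons. Since there are more than $u$ singletons, the union of the $j$ members has size at most $u-r+j$. In particular $u\ge r$. If $u=r$, then all members have size at most one, and $|\A|\le r+t\le W(r)$.

Now let $u\ge r+1\ge9$. The members of $\D$ avoiding $[\tau]$ form a shifted downset on $u$ points, in which any four members have union of size at most $u-4$. Two applications of Lemma \ref{walk} give
\begin{equation}\label{twosums}
\frac{|\A|}{W(u)}\le\sum_{i\ge1}a_{r,\tau}(i)\frac{W(u-ri)}{W(u)}+\sum_{i\ge0}a_{4,4}(i)\frac{W(u-4-4i)}{W(u)} .
\end{equation}

In the first sum, the term $i=1$ is largest when $u=r+1$ or $u=r+2$. As $W(r+2)\le2W(r+1)$, it is at most $2W(r)/W(r+2)\le5/9$. For $i\ge2$ we use
$$
a_{r,\tau}(i)\le\frac{W(r)(\tau+ri)^{i-1}}{i!},\qquad
\tau+ri\le W(r)+r(i-1)\le2^r\,\frac{31+4i}{128}.
$$
Dividing by $W(ri)$ and applying Wallis' inequalities, we find that the $i$-th term is at most
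$$
c_i=\frac{\sqrt{i+1/4}}{i!}\left(\frac{31+4i}{128}\right)^{i-1}.
$$
We have $c_2<0.229$, $c_3<0.034$ and $c_4<0.0043$. For $i\ge4$,
$$
\frac{c_{i+1}}{c_i}\le\sqrt{\frac{21}{17}}\cdot e\cdot\frac{51}{640}<0.3 .
$$
Hence $\sum_{i\ge2}c_i<0.27$.

In the second sum, $a_{4,4}(i)=(4i+4)!/((i+1)!\,(3i+4)!)$ takes the values $1,4,22,140,969,\dots$, and the ratio of consecutive values is at most $256/27$. We bound the first two terms by their values at $u=9$ and $u=10$, and the others by $a_{4,4}(i)/W(4i+4)$. Since $W(y+4)\ge14W(y)$ for $y\ge20$, these bounds decrease by a factor less than $0.7$ at each step from $i=4$ on. The second sum is therefore at most
$$
\frac{10}{126}+\frac4{126}+\frac{22}{924}+\frac{140}{12870}+\frac1{0.3}\cdot\frac{969}{184756}<0.165 .
$$
The right-hand side of \eqref{twosums} is thus less than $5/9+0.27+0.165<1$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} and Milner's theorem together determine $s(n,r,t)$ for every fixed $r\ge2$ and $t\ge1$ once $n$ is large. We have not obtained a reasonable value of $n_0(r,t)$, because the proof passes through Lemma \ref{junta} and the constant $\rho$ in (A).

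The problem for all $n$ remains open in general. For small $n$ the best index may differ from the one that maximizes $q_i$, as the example with $n=t+r$ shows. Is it true that for $r\ge4$ and every $n\ge t$, some level of some Frankl family is a largest $r$-wise $t$-intersecting antichain? For $r=3$, can one ever do better than such a level, with $\E$ added when this is allowed?

\end{document}
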